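# A short proof that a generic $C^1$ map has no absolutely continuous invariant probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila and Bochi proved that a generic $C^1$ self-map of a compact manifold has no absolutely continuous invariant probability measure. We give a short, self-contained proof in the same generality. We construct a function that is constant along most orbit segments of a given length, and perturb the map once, by an explicit oscillation in the direction of the gradient of this function. The proof needs no Rokhlin tower, linearization, covering lemma or Kupka–Smale theorem. It also shows that for every $C^1$ map $f$ and a generic $C^1$ diffeomorphism $h$, the map $f\circ h$ has no such measure.

## 1. Introduction

Let $M$ be a smooth compact manifold of dimension at least one, possibly disconnected and possibly with boundary. Let $m$ be a smooth volume probability on $M$. An *acim* for $f\colon M\to M$ is an $f$-invariant Borel probability that is absolutely continuous with respect to $m$.

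**Theorem A** (Avila–Bochi [1]). *The set $\mathcal R$ of maps with no acim is a dense $G_\delta$ subset of $C^1(M,M)$.*

### Previous work

Quas [8] proved that a generic $C^1$ expanding map of the circle has no acim. In that class, Campbell and Quas [3] showed that a generic map has a singular SRB measure, and Avila and Bochi [2] excluded even $\sigma$-finite absolutely continuous invariant measures.

For Theorem A itself, the only proof I know of is the original one [1]. It first replaces the map by an analytic Kupka–Smale map, so that the critical and periodic points form a null set. It then proves a Rokhlin lemma for non-invertible maps and non-invariant measures, and makes the map locally affine on most of a tower. Finally, it fills the tower with thin boxes by Vitali's theorem, and compresses the boxes using a perturbation lemma for sequences of linear maps.

### What is new

We replace all of these steps by two short ones.

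1. **An almost invariant function** (Section 3). A first-entry construction gives a $C^1$ function $\theta$ that is constant along most orbit segments of length $n$. No disjointness of iterates is required, and periodic points need no special treatment.

2. **One explicit perturbation** (Section 4). We move each point along a vector field close to $\nabla\theta/|\nabla\theta|^2$ for time $-\delta\lambda^{-1}\sin\psi$, where $\psi=\lambda\theta+c$ and $\lambda$ is large. This has $C^1$ size $O(\delta)$, whatever $\theta$ is. Under the perturbed map, the phase $\psi$ approximately follows $s\mapsto s-\delta\sin s$. Hence most of the volume is driven into a thin set.

Since no preliminary approximation of the map is made, the same proof gives the following refinement.

**Theorem B.** *For every $f\in C^1(M,M)$, the set of $h\in\operatorname{Diff}^1(M)$ such that $f\circ h$ has no acim is a dense $G_\delta$ subset of $\operatorname{Diff}^1(M)$.*

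Several ideas are borrowed. The criterion in Section 2 is Lemma 1 of [1], and we include a proof. The idea of slowly compressing volume in a single direction also comes from [1]. The sets $V_r$ in Section 3 are modelled on the proof of the Slaman–Steel marker lemma (see [5, §6]). Oscillations of amplitude $1/\lambda$ and frequency $\lambda$ are familiar from the work of Nash [7] and Kuiper [6].

### Conventions and standard facts

Embed $M$ in some $\mathbb R^q$, and use the induced norms and gradients. The space $C^1(M,M)$ is closed in the Banach space $C^1(M,\mathbb R^q)$, so it is a Baire space. Composition is continuous on it. "Null" means $m$-null, and $\operatorname{Crit}$ denotes the set of critical points.

Besides basic measure theory, the proof of Theorem A uses three textbook facts (see [4]).

* **(F1)** A $C^1$ map $M\to M$ is Lipschitz, so it sends null sets to null sets. Its critical values form a null set (Sard's theorem in equal dimensions).
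* **(F2)** If $w\colon M\to\mathbb R$ is $C^1$, then $dw=0$ almost everywhere on $\{w=0\}$. Indeed, away from $\partial M$ the set $\{w=0,\ dw\ne0\}$ is a $C^1$ hypersurface.
* **(F3)** There is a smooth function $\varphi\colon M\to\mathbb R$ with $\operatorname{Crit}\varphi$ null, for example a Morse function.

## 2. The criterion

For $\varepsilon>0$, let $\mathcal V_\varepsilon$ be the set of $f\in C^1(M,M)$ for which there are a compact set $K$, an open set $U$ and an integer $n\ge0$ with
$$
m(K)>1-\varepsilon,\qquad m(U)<\varepsilon,\qquad f^n(K)\subset U .
$$
The set $\mathcal V_\varepsilon$ is open, because the inclusion persists under small perturbations of $f$.

**Lemma 1.** $\mathcal R=\bigcap_{\varepsilon>0}\mathcal V_\varepsilon$.

*Proof.* Suppose that $f$ has an acim $\mu$. Choose $\varepsilon$ so that $m(A)<\varepsilon$ implies $\mu(A)<1/2$. If $f$ were in $\mathcal V_\varepsilon$, we would get
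$$
\tfrac12<\mu(K)\le\mu(f^{-n}U)=\mu(U)<\tfrac12 .
$$

Conversely, suppose that $f$ has no acim. Let $\mu$ be a weak-$*$ limit point of the measures $\frac1N\sum_{n<N}f^n_*m$. It is an invariant probability. Let $S_0$ be a $\sigma$-compact null set carrying the singular part of $\mu$, and put $S=\bigcup_{j\ge0}f^j(S_0)$. Then $S$ is $\sigma$-compact, and it is null by (F1).

We have $S\subset f^{-1}S$, and these two sets have the same $\mu$-measure. So the restriction of $\mu$ to $M\setminus S$ is invariant. It is also absolutely continuous, so it must vanish. Thus $\mu(S)=1$.

Given $\varepsilon>0$, take an open set $U\supset S$ with $m(U)<\varepsilon$. Since $U$ is open and $\mu(U)=1$, weak-$*$ convergence gives some $n$ with $m(f^{-n}U)>1-\varepsilon$. Take a compact set $K\subset f^{-n}U$ with $m(K)>1-\varepsilon$. ∎

## 3. An almost invariant function

Fix any $f\in C^1(M,M)$, and fix $\varphi$ as in (F3). Put
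$$
Z=\partial M\cup\operatorname{Crit}\varphi\cup f(\operatorname{Crit}f),
\qquad
R=M\setminus\bigcup_{i\ge0}f^{-i}Z .
$$
The set $Z$ is compact and null, and $f(R)\subset R$. The set $R$ need not have full measure. An orbit in $R$ contains no critical point of $f$ or of $\varphi$, so
$$
Df^i(x)\text{ is invertible and }d(\varphi\circ f^i)(x)\neq0
\qquad(x\in R,\ i\ge0). \tag{1}
$$

**Lemma 2.** *Let $n\ge1$ and $\varepsilon>0$. There are a $C^1$ function $\theta\colon M\to\mathbb R$ and a compact set $K\subset R$ with $m(R\setminus K)<\varepsilon$ such that, writing $u=\theta\circ f-\theta$,*
$$
u=0,\qquad du=0,\qquad d\theta\ne0
\qquad\text{at every point of }\ L=\bigcup_{j=0}^{n-1}f^j(K).
$$

*Proof.* We first construct a Borel function $\theta_0$ that is invariant off a small set. Let
$$
\nu=\sum_{j=0}^n f^j_*m,\qquad \ell(x)=\liminf_{i\to\infty}\varphi(f^ix).
$$
Then $\nu$ is a finite measure and $\ell\circ f=\ell$. The Borel sets
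$$
V_r=\{x:\ 0<|\varphi(x)-\ell(x)|<r\}
$$
decrease to the empty set as $r\downarrow0$. Fix $r>0$ so that $V=V_r$ satisfies $\nu(V)<\varepsilon$. Define
$$
\theta_0(x)=
\begin{cases}
\varphi(y)&\text{if $y$ is the first of the points $x,fx,f^2x,\dots$ to lie in $V$},\\
\ell(x)&\text{if none of these points lies in $V$}.
\end{cases}
$$
This Borel function has two properties.

* *If $x\notin V$, then $\theta_0(fx)=\theta_0(x)$.* Indeed, the orbits of $x$ and $fx$ either first meet $V$ at the same point, or both miss $V$.
* *For every $x$ there is $i\ge0$ with $\theta_0(x)=\varphi(f^ix)$.* This is clear if the orbit meets $V$. Otherwise, use the definition of $\ell$ to find $i$ with $|\varphi(f^ix)-\ell(x)|<r$. Since $f^ix\notin V$ and $\ell(f^ix)=\ell(x)$, we must have $\varphi(f^ix)=\ell(x)$.

Next we pass to a $C^1$ function. By the second property, $M\setminus V$ splits into disjoint Borel sets $A_0,A_1,\dots$ with $\theta_0=\varphi\circ f^i$ on $A_i$. By inner regularity of $\nu$, there are finitely many compact sets $C_i\subset A_i$ whose union $C$ satisfies $\nu(M\setminus C)<\varepsilon$. Choose smooth functions $\chi_i$ with disjoint supports and with $\chi_i=1$ near $C_i$. Set
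$$
\theta=\sum_i\chi_i\cdot(\varphi\circ f^i).
$$
Then $\theta=\varphi\circ f^i$ near $C_i$. In particular $\theta=\theta_0$ on $C$, and $d\theta\neq0$ on $C\cap R$ by (1).

Let $G=R\cap\bigcap_{j=0}^nf^{-j}C$, so that $m(R\setminus G)\le\nu(M\setminus C)<\varepsilon$. If $x\in G$ and $0\le j<n$, then $f^jx$ and $f^{j+1}x$ lie in $C\cap R$, which is disjoint from $V$. Hence $u(f^jx)=0$ and $d\theta(f^jx)\ne0$.

By (F2), $d(u\circ f^j)(x)=0$ for almost every $x\in G$. For such $x$ we get $du(f^jx)=0$, since $Df^j(x)$ is invertible. Remove these $n$ exceptional null sets from $G$, and let $K$ be a compact subset of what remains with $m(R\setminus K)<\varepsilon$. ∎

## 4. The perturbation

**Proposition 3.** *Let $f\in C^1(M,M)$ and $\varepsilon,\delta\in(0,1)$. There is $h\in C^1(M,M)$, equal to the identity near $\partial M$, such that $\|h-\mathrm{id}\|_{C^1}<3\delta$ and $f\circ h\in\mathcal V_{3\varepsilon}$.*

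*Proof.* Let $Z$ and $R$ be as in Section 3. We choose, in this order, a time $n$, a function $\theta$, a vector field $X$ and a frequency $\lambda$.

**Step 1: the time.** Let
$$
T(s)=s-\delta\sin s,\qquad J=\{s\in\mathbb R:\ \operatorname{dist}(s,\pi\mathbb Z)<\varepsilon\}.
$$
The map $T$ is odd, increasing and $2$-Lipschitz, and it commutes with translation by $2\pi$. Since $0<T(s)<s$ on $(0,\pi)$, its iterates tend to $0$ uniformly on $[-\pi+\varepsilon,\pi-\varepsilon]$. So for all large $n$,
$$
\operatorname{dist}(T^n(s),\pi\mathbb Z)<\varepsilon/2\qquad\text{for every }s\notin J. \tag{2}
$$
Fix such an $n\ge1$, so large that the compact set $K'=\bigcup_{j=0}^nf^{-j}Z\subset M\setminus R$ satisfies
$$
m(K')>m(M\setminus R)-\varepsilon .
$$
The set $f^n(K')\subset\bigcup_{j=0}^nf^j(Z)$ is null by (F1). Fix an open set $W\supset f^n(K')$ with $m(W)<\varepsilon$.

**Step 2: the vector field.** Take $\theta,u,K,L$ from Lemma 2, and put $\sigma=2^{-n-1}\varepsilon$. There is a smooth vector field $X$, vanishing near $\partial M$, such that
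$$
|X|\,|d\theta|\le2\ \text{ on }M,\qquad |d\theta(X)-1|\le\sigma\ \text{ on }L. \tag{3}
$$
To obtain it, take a continuous $\chi\colon M\to[0,1]$ that equals $1$ on $L$ and has compact support in $\{d\theta\ne0\}\setminus\partial M$. Then approximate the continuous field $\chi\,\nabla\theta/|\nabla\theta|^2$ uniformly by a smooth field vanishing near $\partial M$. Let $(\Phi_t)_{t\in\mathbb R}$ be the flow of $X$.

**Step 3: the map.** Let $\lambda>0$. By Fubini's theorem, the average of $m\{x:\lambda\theta(x)+c\in J\}$ over $c\in[0,\pi]$ equals $2\varepsilon/\pi$. So we can choose $c=c(\lambda)$ such that, with $\psi=\lambda\theta+c$, the open set
$$
E=\psi^{-1}(J)
$$
satisfies $m(E)<\varepsilon$. Define
$$
t(x)=-\frac{\delta}{\lambda}\sin\psi(x),\qquad h(x)=\Phi_{t(x)}(x),\qquad g=f\circ h .
$$
The map $h$ is $C^1$ and equals the identity near $\partial M$.

From now on, $O(\cdot)$ and $o(\cdot)$ refer to $\lambda\to\infty$ with the choices of Steps 1 and 2 fixed. They are uniform in the points considered. We have $|h(x)-x|=O(1/\lambda)$ and
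$$
Dh(x)v=(D\Phi_{t(x)})(x)\,v-\delta\cos\psi(x)\;d\theta_x(v)\;X(h(x)).
$$
The flow is smooth and $t(x)\to0$ uniformly, so (3) gives $\|h-\mathrm{id}\|_{C^1}\le2\delta+o(1)$. This is less than $3\delta$ for large $\lambda$.

Since $f$ is Lipschitz, induction on $j$ gives
$$
|g^jx-f^jx|=O(1/\lambda)\qquad(x\in M,\ 0\le j\le n). \tag{4}
$$
In particular, $g^n(K')\subset W$ for large $\lambda$.

**Step 4: the phase follows $T$.** Let $x\in K$ and $0\le j<n$. Put $y=f^jx\in L$ and $z=g^jx$. By (4), the flow segment from $z$ to $h(z)$ lies within $O(1/\lambda)$ of $y$.

The function $u$ is $C^1$, and both $u$ and $du$ vanish on the compact set $L$. Therefore $u(hz)=o(1/\lambda)$, and
$$
\psi(gz)-\psi(hz)=\lambda\,u(hz)=o(1).
$$
The function $a=d\theta(X)$ is uniformly continuous, so
$$
\psi(hz)-\psi(z)=\lambda\int_0^{t(z)}a(\Phi_\tau z)\,d\tau=-\delta\,a(y)\sin\psi(z)+o(1).
$$
Adding these two equations and using (3), we get
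$$
|\psi(gz)-T(\psi(z))|\le\delta\sigma+o(1).
$$
Since $\delta<1$, for large $\lambda$ the numbers $s_j=\psi(g^jx)$ satisfy $|s_{j+1}-T(s_j)|\le\sigma$ for all $x\in K$ and $0\le j<n$. As $T$ is $2$-Lipschitz,
$$
|s_n-T^n(s_0)|\le(1+2+\dots+2^{n-1})\,\sigma<\varepsilon/2 .
$$
By (2), $s_0\notin J$ implies $s_n\in J$. In other words, $g^n(K\setminus E)\subset E$.

**Conclusion.** For large $\lambda$,
$$
g^n\big(K'\cup(K\setminus E)\big)\subset W\cup E .
$$
The open set $W\cup E$ has measure less than $2\varepsilon$. Since $K'$ and $K$ are disjoint, the compact set $K'\cup(K\setminus E)$ has measure at least
$$
m(K')+m(K)-m(E)>\big(m(M\setminus R)-\varepsilon\big)+\big(m(R)-\varepsilon\big)-\varepsilon=1-3\varepsilon .
$$
Thus $g\in\mathcal V_{3\varepsilon}$. ∎

## 5. Proofs of the theorems

*Proof of Theorem A.* In Proposition 3, $f\circ h$ tends to $f$ in the $C^1$ topology as $\delta\to0$. So each of the open sets $\mathcal V_\varepsilon$ is dense. By Lemma 1 and Baire's theorem, $\mathcal R=\bigcap_{k\ge1}\mathcal V_{1/k}$ is a dense $G_\delta$ set. ∎

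*Proof of Theorem B.* We use the standard fact that $\operatorname{Diff}^1(M)$ is open in the closed subspace of $C^1(M,M)$ consisting of maps that send $\partial M$ into $\partial M$ (see [4, Chapter 2, §1]). It follows that $\operatorname{Diff}^1(M)$ is a Baire space, and that the map $h$ of Proposition 3 is a diffeomorphism when $\delta$ is small.

For each $k\ge1$, the set $\{h\in\operatorname{Diff}^1(M): f\circ h\in\mathcal V_{1/k}\}$ is open. To see that it is dense, take any diffeomorphism $h_0$ and apply Proposition 3 to $f\circ h_0$. This gives elements $h_0\circ h$ of the set arbitrarily close to $h_0$. Now intersect over $k$ and apply Lemma 1. ∎
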